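\documentclass[11pt]{amsart}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}

\title[General heavenly system for all anti-self-dual metrics]{A three-component general heavenly system\\ for all anti-self-dual metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the general heavenly equation to an integrable system of three second-order equations whose solutions locally give all anti-self-dual conformal structures, neutral as well as Riemannian. When the third unknown is constant, one recovers the system of Kry\'nski and Sergyeyev for hyper-para-Hermitian metrics. The number of unknowns cannot be lowered. For Einstein metrics the system reduces to a single equation, a general heavenly equation with a cosmological constant. Both normal forms extend to quaternionic and para-quaternionic geometry in every dimension.
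\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Schief's general heavenly equation \cite{Sch} can be written as
\begin{equation}\label{ghe}
(s-1)w_{12}w_{34}-s\,w_{13}w_{24}+w_{14}w_{23}=0,
\end{equation}
where $s\neq0,1$ is a constant and the subscripts of $w$ stand for derivatives in coordinates $x^1,\dots,x^4$. It is the generic integrable symplectic Monge--Amp\`ere equation in four variables \cite{DF}, and it governs anti-self-dual (ASD) Ricci-flat metrics \cite{KSS}. Kry\'nski and Sergyeyev \cite[Theorem~1]{KS} proved that the larger class of hyper-para-Hermitian structures is governed by the two-component system $\Box u=\Box v=0$, where
\[
\Box f=(s-1)u_2v_1f_{34}+(v_1u_4f_{23}-v_3u_4f_{12}+v_3u_2f_{14})-s(v_1u_3f_{24}-v_4u_3f_{12}+v_4u_2f_{13}).
\]
In their notation $s=\frac{(\la_1-\la_3)(\la_2-\la_4)}{(\la_1-\la_4)(\la_2-\la_3)}$, and the conformal class is the one defined by the symbol of $\Box$. Hyper-para-Hermitian structures are those ASD structures of neutral signature whose twistor space fibers over a projective line \cite{DW}.

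We remove the hyper-para-Hermitian hypothesis, as well as the restrictions on signature and dimension. The idea is to treat the cross-ratio $s$ as a third unknown. Two types of variables will be used:
\begin{itemize}
\item[(N)] $x^1,\dots,x^4$ and $u,v,s$ are real;
\item[(R)] $x^1,x^3,u$ are complex, $x^2=\overline{x^1}$, $x^4=\overline{x^3}$, $v=\bar u$, and $s$ is real and negative.
\end{itemize}
We write $\partial_i=\partial_{x^i}$ (Wirtinger derivatives in case (R)), $\delta=u_3v_4-u_4v_3$ and, for $a=3,4$,
\begin{equation}\label{UV}
\begin{aligned}
U_a&=\partial_a-\frac{u_a}{u_2}\partial_2,&\qquad \xi_a&=u_a(dv-v_2dx^2)+v_au_2dx^2,\\
V_a&=\partial_a-\frac{v_a}{v_1}\partial_1,&\qquad \eta_a&=v_a(du-u_1dx^1)+u_av_1dx^1.
\end{aligned}
\end{equation}
All objects are smooth unless stated otherwise.

\begin{theorem}\label{main}
Near each point, every ASD conformal structure of neutral, respectively Riemannian, signature is represented by
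\begin{equation}\label{metric}
g=\xi_4\eta_3-s\,\xi_3\eta_4,
\end{equation}
where the variables are of type {\rm(N)}, respectively {\rm(R)}, $s(s-1)u_2v_1\delta\neq0$, and
\begin{equation}\label{system}
\begin{aligned}
(s-1)\Box u+\delta\,u_2s_1&=0,\\
(s-1)\Box v+\delta\,v_1s_2&=0,\\
(s-1)\Box s+\delta\,s_1s_2&=u_2v_1\Big(s\,(U_3s)(V_4s)-\frac{2s-1}{s}(U_4s)(V_3s)\Big).
\end{aligned}
\end{equation}
Conversely, for every such solution the metric \eqref{metric} is ASD for a suitable orientation. System \eqref{system} is equivalent to $[L_3,L_4]\in\spn\{L_3,L_4\}$ for the Lax pair
\begin{equation}\label{lax4}
\begin{aligned}
L_3&=\la U_3-V_3+\la(\la-1)\frac{sU_3s-V_3s}{s(s-1)}\,\partial_\la,\\
L_4&=\la U_4-sV_4+\la(\la-1)\frac{U_4s-V_4s}{s-1}\,\partial_\la .
\end{aligned}
\end{equation}
\end{theorem}

For constant $s$ the third equation is trivial, the Lax pair is isospectral, and \eqref{system} is the system of \cite{KS}. Proposition~\ref{min} below shows that no determined second-order system with fewer than three unknowns describes all ASD structures.

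Another description of all neutral ASD structures, modelled on the second heavenly equation, is due to Dunajski, Ferapontov and Kruglikov \cite{DFK}. Three-component versions of the first and second heavenly equations also appear in \cite{KM}. The coordinates of \cite{DFK} are adapted to a single null foliation, so they are not compatible with Riemannian reality conditions. System \eqref{system} has scalar principal part and is elliptic in case (R). Deformations of \eqref{ghe} in which $s$ is a prescribed function were found in \cite{KM,BFKN}; the Lax pairs given there are isospectral, which keeps them in the hyper-Hermitian class.

According to \cite[Theorem~2]{KS}, Ricci-flat metrics correspond to $u=w_1$, $v=w_2$ with $w$ solving \eqref{ghe}. Our next result covers all Einstein metrics. Fix real constants $\La$ and $c\ne0,1$, with $c<0$ in case (R). For a real function $w$ and $i\ne j$ put
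\begin{equation}\label{h}
s=c+\La w,\qquad h_{ij}=w_{ij}-\La\kappa_{ij}w_iw_j,\qquad \phi_i=\sum_{j\ne i}h_{ij}dx^j,
\end{equation}
where $\kappa_{ij}=\kappa_{ji}$ and
\[
\kappa_{12}=\kappa_{34}=\frac1s,\qquad \kappa_{13}=\kappa_{24}=\frac1{s-1},\qquad \kappa_{14}=\kappa_{23}=\frac1s+\frac1{s-1}.
\]

\begin{theorem}\label{einstein}
A neutral, respectively definite, metric is ASD for a suitable local orientation and satisfies $\Ric=6\La g$ if and only if near each point it has, in variables of type {\rm(N)}, respectively {\rm(R)}, the form
\begin{equation}\label{emetric}
g=\frac{\hat\xi_4\hat\eta_3-s\,\hat\xi_3\hat\eta_4}{s(s-1)h_{12}\Delta},\qquad
\begin{aligned}
\hat\xi_a&=h_{1a}\phi_2+h_{2a}h_{12}dx^2,\\
\hat\eta_a&=h_{2a}\phi_1+h_{1a}h_{12}dx^1,
\end{aligned}
\end{equation}
where $\Delta=h_{13}h_{24}-h_{14}h_{23}$, the denominator does not vanish, and
\begin{equation}\label{lghe}
(s-1)h_{12}h_{34}-s\,h_{13}h_{24}+h_{14}h_{23}=0.
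\end{equation}
Every such $w$ locally gives a solution $(u,v,s)$ of \eqref{system} with
\begin{equation}\label{ratios}
u_a/u_2=h_{1a}/h_{12},\qquad v_a/v_1=h_{2a}/h_{12},\qquad a=3,4.
\end{equation}
\end{theorem}

For $\La=0$ equation \eqref{lghe} is \eqref{ghe}. For $\La\neq0$ the cross-ratio itself is the potential, and the equation reads
\[
\frac{(\ln|s|)_{12}(\ln|s|)_{34}}{s-1}-\frac{(\ln|s-1|)_{13}(\ln|s-1|)_{24}}{s}
+\Big(\ln\Big|\frac{s-1}{s}\Big|\Big)_{14}\Big(\ln\Big|\frac{s-1}{s}\Big|\Big)_{23}=0.
\]
The first heavenly equation was extended to $\La\ne0$ by Przanowski \cite{Prz}. For the extensions of the second one, see \cite{DM,Moy} and the references there. We know of no earlier extension of \eqref{ghe}.

In higher dimensions the role of ASD structures is played by half-flat Segre structures, also called para-quaternionic, and by quaternionic structures; see Section~\ref{sec:half}. Fix $p,q\ge1$ and put $m=p+q$, with $p=q$ in case (R). Let now $x^1,x^3,v$ have $p$ components and $x^2,x^4,u$ have $q$ components, while $s$ remains scalar. Indices $a,b$ label the components of $y=(x^3,x^4)$, and we set $\sigma_a=1$ if $y^a$ belongs to $x^3$ and $\sigma_a=s$ otherwise. Suppose that $(x^1,u,y)$ and $(x^2,v,y)$ are charts, and let $U_a$ and $V_a$ be the fields $\partial/\partial y^a$ in the first and in the second chart. For $m=2$ this agrees with \eqref{UV}. We call $(u,v,s)$ \emph{non-degenerate} if, in addition, $s\ne0,1$ and the fields $U_a,V_a$ form a frame. Put
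\[
W_a=V_a-U_a,\qquad \alpha_a=\frac{sU_as-\sigma_aV_as}{s(s-1)},\qquad \gamma_{ab}=\frac{\sigma_a}{\sigma_b}V_a\sigma_b-\alpha_a .
\]

\begin{theorem}\label{higher}
{\rm(a)} Near each point, the half-flat Segre structures in dimension $2m$ are exactly those with $\alpha$-planes $\spn\{\la U_a-\sigma_aV_a\}$, where $(u,v,s)$ is a non-degenerate solution of type {\rm(N)} of
\begin{gather}
T_{ab}:=\sigma_b[U_a,V_b]-\sigma_a[U_b,V_a]+\gamma_{ab}W_b-\gamma_{ba}W_a=0,\label{T}\\
U_a\alpha_b-U_b\alpha_a=0.\label{third}
\end{gather}
This system is equivalent to involutivity of the span of
\begin{equation}\label{lax}
L_a=\la U_a-\sigma_aV_a+\la(\la-1)\alpha_a\partial_\la .
\end{equation}
For $m\ge3$ equations \eqref{third} follow from \eqref{T}.

{\rm(b)} Let $p=q=n$, so that the $h_{ij}=h_{ji}^T$ in \eqref{h} are $n\times n$ matrices. Near each point, the para-quaternionic K\"ahler metrics in dimension $4n$ are exactly those determined, through \eqref{pencil} and \eqref{Omega} below, by a constant $\La$ and one function $w$ such that $s\ne0,1$ and
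\begin{equation}\label{rank}
\rk\begin{pmatrix}0&h_{12}&h_{13}&h_{14}\\-h_{21}&0&h_{23}&sh_{24}\\-h_{31}&-h_{32}&0&(s-1)h_{34}\\-h_{41}&-sh_{42}&(1-s)h_{43}&0\end{pmatrix}\le2n,\qquad
\det\begin{pmatrix}h_{13}&h_{14}\\h_{23}&h_{24}\end{pmatrix}\ne0.
\end{equation}

{\rm(c)} In the real-analytic category, the same equations in variables of type {\rm(R)} describe all quaternionic structures and all (pseudo-)quaternionic K\"ahler metrics.
\end{theorem}

For hyper-para-complex structures, a normal form of the second heavenly type is given in \cite{Kr}. Higher-dimensional versions of \eqref{ghe} with $\La=0$ are studied in \cite{Bog,PS}. The redundancy of \eqref{third} for $m\ge3$ reflects the integrability criteria of \cite{AMP,Dav}.

Section~\ref{sec:half} contains the proofs of Theorems~\ref{main} and \ref{higher}(a). As in \cite{KSS,KS}, the coordinates are first integrals of four null foliations. Our foliations, however, need not belong to one Kronecker web. Section~\ref{sec:einstein} proves Theorems~\ref{einstein} and \ref{higher}(b). Part (c) is proved along with (a) and (b). Section~\ref{sec:min} shows that three components are necessary.

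\section{Half-flat structures}\label{sec:half}
A \emph{Segre structure} on a manifold $M$ of dimension $2m\ge4$ is given locally by an identification $TM=E\otimes H$ with $\rk E=m$ and $\rk H=2$. Its \emph{$\alpha$-planes} are the subspaces $E_x\otimes h$, $0\ne h\in H_x$. In a suitable frame $(Y_a,Z_a)$ they are
\[
\Pi_\la=\spn\{X_a(\la)\},\qquad X_a(\la)=\la Y_a-Z_a,\qquad \Pi_\infty=\spn\{Y_a\}.
\]
The parameter $\la\in\R P^1$ can be changed by any point-dependent M\"obius transformation.

\begin{definition}
A Segre structure is \emph{half-flat} if $M\times\R P^1$ carries an involutive distribution $\DD$ of rank $m$ that projects, at each $(x,\la)$, onto $\Pi_\la(x)$.
\end{definition}

We use the following standard facts. For $m=2$ a Segre structure is a neutral conformal structure with one of its two families of null planes, and it is half-flat exactly when it is ASD \cite{Pen,DW}. For $m\ge3$ half-flatness means that there is a compatible torsion-free connection \cite{BE,MS}.

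A quaternionic manifold of dimension $4n$, by which for $n=1$ we mean a Riemannian ASD conformal manifold, is real-analytic. Its complexification carries a holomorphic half-flat Segre structure with $m=2n$, invariant under the conjugation $\tau$. At real points $\tau$ acts as $\mathbf j_E\otimes\mathbf j_H$, with both factors antilinear and of square $-1$, so no $\alpha$-plane is real. Conversely, a $\tau$-invariant holomorphic half-flat structure without real $\alpha$-planes comes from a quaternionic one \cite{AHS,Sal,BE}. The three lemmas of this section hold in the holomorphic category with the same proofs.

\begin{lemma}\label{cubic}
For finite $\la$, the distribution $\DD$ is spanned by fields $X_a+f_a\partial_\la$, where $f_a$ is a polynomial in $\la$ of degree at most $3$ determined by the $1$-jet of the frame.
\end{lemma}
\begin{proof}
Let $L_a=X_a+f_a\partial_\la$ be the lift of $X_a$ to $\DD$ and let $(Y^a,Z^a)$ be the dual coframe. The forms $\omega^b=Y^b+\la Z^b$ annihilate $\DD$, and
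\[
[L_a,L_b]\equiv[X_a,X_b]+f_aY_b-f_bY_a\pmod{\partial_\la}.
\]
Hence $f_a=-\omega^b([X_a,X_b])$ for any $b\ne a$.
\end{proof}

Call a section $\la=\mu(x)$ \emph{invariant} if $\DD$ is tangent to its graph. The planes $\Pi_{\mu(x)}$ are then tangent to a foliation of $M$. An invariant section passes through every point of $M\times\R P^1$. Indeed, $\partial_\la\notin\DD$, so $\DD$ has a local first integral with non-zero $\la$-derivative, and we can take its level set.

Fix $o\in M$ and invariant sections $\la_1,\dots,\la_4$ with distinct values at $o$, and let $\FF_1,\dots,\FF_4$ be their foliations. A chart $(x^1,x^2,x^3,x^4)$, with blocks of sizes $p,q,p,q$, is \emph{adapted} if $x^i$ is constant on the leaves of $\FF_i$ and $y=(x^3,x^4)$ restricts to a chart on the leaves of $\FF_1$ and of $\FF_2$.

Adapted charts exist. The annihilator of $T_o\FF_i$ is $E_o^*\otimes\chi_i$, with pairwise independent $\chi_i\in H_o^*$. Split $E_o^*=P\oplus Q$ with $\dim P=p$, and choose first integrals $x^i$ of $\FF_i$ such that
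\begin{equation}\label{choice}
dx^1,\ dx^2,\ dx^3,\ dx^4\ \text{ are at $o$ bases of }\ P\otimes\chi_1,\ Q\otimes\chi_2,\ P\otimes\chi_3,\ Q\otimes\chi_4 .
\end{equation}
Then $dx^1,dx^3$ span $P\otimes H_o^*$ and $dx^2,dx^4$ span $Q\otimes H_o^*$. Also, $dy$ spans a complement to both $E_o^*\otimes\chi_1$ and $E_o^*\otimes\chi_2$. So \eqref{choice} gives an adapted chart near $o$.

\begin{lemma}\label{normal}
In an adapted chart, complete $x^1$ and $x^2$ to full sets $(x^1,u)$ and $(x^2,v)$ of first integrals of $\FF_1$ and $\FF_2$. Normalize $\la$ so that $(\la_1,\la_2,\la_3,\la_4)=(\infty,0,1,s)$. Then $(u,v,s)$ is non-degenerate and $\DD$ is spanned by the fields \eqref{lax}.
\end{lemma}
\begin{proof}
Since the chart is adapted, $(x^1,u,y)$ and $(x^2,v,y)$ are charts. The $U_a$ span $\Pi_\infty$ and the $V_a$ span $\Pi_0$, so together they form a frame. There is a matrix $J$ such that the vectors $\la U_a-\sum_bJ_a^bV_b$ span $\Pi_\la$. The form $dy^b$ vanishes on $\Pi_{\sigma_b}$, so $J$ is diagonal with entries $\sigma_b$. Thus we may take $X_a=\la U_a-\sigma_aV_a$.

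Apply Lemma~\ref{cubic}. In the coordinate $\tilde\la=1/\la$, the field $\la^{-1}(X_a+f_a\partial_\la)$ has vertical part $-\tilde\la^3f_a(1/\tilde\la)\partial_{\tilde\la}$. Invariance of $\la=\infty$ therefore gives $\deg f_a\le2$. Invariance of the other three sections gives $f_a(0)=f_a(1)=0$ and $f_a(s)=sU_as-\sigma_aV_as$. Hence $f_a=\la(\la-1)\alpha_a$.
\end{proof}

\begin{lemma}\label{comm}
For any non-degenerate $(u,v,s)$, the span of the fields \eqref{lax} is involutive if and only if \eqref{T} and \eqref{third} hold. If $m\ge3$, then \eqref{T} suffices.
\end{lemma}
\begin{proof}
Checking the cases $\sigma_b=1$ and $\sigma_b=s$ against the definition of $\alpha_a$, we find
\begin{equation}\label{tangent}
L_a(\la-\sigma_b)=(\la-\sigma_b)c_{ab},\qquad c_{ab}=\la\alpha_a-\frac{\sigma_a}{\sigma_b}V_a\sigma_b .
\end{equation}
Now $L_ay^a=\la-\sigma_a$ and $L_ay^b=0$ for $b\ne a$. By \eqref{tangent}, the field
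\[
R_{ab}=[L_a,L_b]-c_{ab}L_b+c_{ba}L_a
\]
annihilates all components of $y$. For $\la\ne1,s$ no non-zero combination of the $L_a$ does so. Thus involutivity is equivalent to the vanishing of all $R_{ab}$.

By \eqref{tangent} we have $L_a\sigma_b-\sigma_bc_{ab}=L_a\la-\la c_{ab}=\la\gamma_{ab}$. Since $[U_a,U_b]=[V_a,V_b]=0$, it follows that
\[
R_{ab}\equiv-\la\sigma_b[U_a,V_b]+\la\sigma_a[U_b,V_a]+\la\gamma_{ab}(U_b-V_b)-\la\gamma_{ba}(U_a-V_a)=-\la T_{ab}
\]
modulo $\partial_\la$. The remaining component is
\[
R_{ab}\la=\la(\la-1)\big(X_a\alpha_b-X_b\alpha_a-c_{ab}\alpha_b+c_{ba}\alpha_a\big),\qquad X_a=\la U_a-\sigma_aV_a.
\]
The last factor is affine in $\la$, with slope $U_a\alpha_b-U_b\alpha_a$. By \eqref{tangent} all $L_a$, and hence all $R_{ab}$, are tangent to the hypersurface $\la=s$. If $T_{ab}=0$, this forces the last factor to vanish at $\la=s$, so
\begin{equation}\label{R}
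R_{ab}=\Phi_{ab}\partial_\la,\qquad \Phi_{ab}=\la(\la-1)(\la-s)(U_a\alpha_b-U_b\alpha_a).
\end{equation}
This proves the first claim.

Assume \eqref{T} and take three distinct indices $a,b,e$. By \eqref{R}, the Jacobi identity for $L_a,L_b,L_e$ gives
\[
\Phi_{ab}U_e+\Phi_{be}U_a+\Phi_{ea}U_b\equiv0
\]
modulo $\partial_\la$ and the fields \eqref{lax}. The fields $U_a$ are independent modulo these, so $\Phi_{ab}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(a) and of its quaternionic version]
By \eqref{choice} and Lemmas~\ref{normal} and \ref{comm}, a half-flat structure has the required form near $o$. Conversely, for a non-degenerate solution the fields \eqref{lax} span an involutive distribution by Lemma~\ref{comm}. The fields $\la^{-1}L_a$ extend it to $\la=\infty$, so the structure is half-flat.

For a quaternionic manifold we work on the complexification. Choose invariant sections $\la_1,\la_3$ whose values at $o$ are neither equal nor conjugate, and let $\la_2,\la_4$ be their images under $\tau$. Let $P$ be the complex span of a quaternionic basis of $E_o^*$, and let $Q=\mathbf j_EP$. Choose $x^1,x^3,u$ as before, and let $x^2,x^4,v$ be the holomorphic extensions of their conjugates on $M$. Then \eqref{choice} holds, and we obtain a solution. At real points $\tau$ acts on $\la$ by an anti-M\"obius involution that exchanges $0$ with $\infty$ and $1$ with $s$. This map is $\la\mapsto s/\bar\la$. As it is an involution without fixed points, $s$ is real and negative. So the variables are of type (R).

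Conversely, complexify an analytic solution of type (R). Define $\bar a$ by $y^{\bar a}=\overline{y^a}$. Then $\overline{U_a}=V_{\bar a}$ and $\sigma_a\sigma_{\bar a}=s$, whence
\[
\overline{X_a(\la)}=-(\bar\la/\sigma_{\bar a})\,X_{\bar a}(s/\bar\la).
\]
The half-flat structure is therefore $\tau$-invariant. It has no real $\alpha$-planes, because $s<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $p=q=1$. Non-degeneracy means $s(s-1)u_2v_1\delta\ne0$, and \eqref{lax} is \eqref{lax4}. The only non-zero pairings between the forms and the fields in \eqref{UV} are
\[
\xi_3(U_4)=\eta_4(V_3)=\delta,\qquad \xi_4(U_3)=\eta_3(V_4)=-\delta .
\]
Thus $\Pi_\la=\ker(\la\eta_4-\xi_4,\ \la\eta_3-s\xi_3)$, and these planes are null for \eqref{metric}.

It remains to write out \eqref{T} and \eqref{third}. Let $D^2f$ be the coordinate Hessian. Then
\begin{gather*}
\Box f=u_2v_1\big(s\,D^2f(U_3,V_4)-D^2f(U_4,V_3)\big),\\
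[U_a,V_b]=\frac{D^2u(U_a,V_b)}{u_2}\,\partial_2-\frac{D^2v(U_a,V_b)}{v_1}\,\partial_1 .
\end{gather*}
Further, $\gamma_{34}=W_3s/(s-1)$ and $\gamma_{43}=W_4s/(s-1)$, while
\[
(W_3s)W_4-(W_4s)W_3=\frac{\delta}{u_2v_1}(s_1\partial_2-s_2\partial_1).
\]
Therefore
\[
(s-1)u_2v_1T_{34}=\frac{(s-1)\Box u+\delta u_2s_1}{u_2}\,\partial_2-\frac{(s-1)\Box v+\delta v_1s_2}{v_1}\,\partial_1,
\]
and \eqref{T} consists of the first two equations of \eqref{system}. As $U_3$ and $U_4$ commute,
\[
U_4\alpha_3-U_3\alpha_4=U_3\Big(\frac{V_4s}{s-1}\Big)-U_4\Big(\frac{V_3s}{s(s-1)}\Big).
\]
Multiplied by $s(s-1)^2$, this becomes
\[
(s-1)(sU_3V_4s-U_4V_3s)-s(U_3s)(V_4s)+\frac{2s-1}{s}(U_4s)(V_3s).
\]
We have $U_aV_bs=D^2s(U_a,V_b)-D^2v(U_a,V_b)\,s_1/v_1$. With the second equation of \eqref{system} this gives
\[
(s-1)u_2v_1(sU_3V_4s-U_4V_3s)=(s-1)\Big(\Box s-\frac{s_1}{v_1}\Box v\Big)=(s-1)\Box s+\delta s_1s_2 .
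\]
Hence, given \eqref{T}, equation \eqref{third} is the third equation of \eqref{system}.

In case (R) we have $g=|\xi_4|^2-s|\xi_3|^2>0$. The symbol of $\Box$ at a real covector $\zeta$ is $|u_2|^2(s|\zeta(U_3)|^2-|\zeta(U_4)|^2)$, which is definite. So \eqref{system} is an analytic elliptic system, its smooth solutions are analytic \cite{Mor}, and the quaternionic version of Theorem~\ref{higher}(a) applies to them.
\end{proof}

\section{Einstein metrics}\label{sec:einstein}
Let $m=2n$ and let $g$ be the product of symplectic forms on $E$ and $H$. Following Gindikin \cite{Gin}, we encode $g$ in a quadratic pencil $\Om(\la)=\Om_0+\la\Om_1+\la^2\Om_2$ of 2-forms. In a suitable coframe
\begin{equation}\label{pencil}
\Om(\la)=\sum_{k=1}^n(e_0^k+\la e_1^k)\wedge(\tilde e_0^k+\la\tilde e_1^k),\qquad g=\sum_{k=1}^n(e_1^k\tilde e_0^k-e_0^k\tilde e_1^k).
\end{equation}
We put $\Om(\infty)=\Om_2$, so that $\Pi_\la=\ker\Om(\la)$ for all $\la$. The pencil determines $g$: the planes $\Pi_0,\Pi_\infty$ are null, and $2g=\Om_1$ on $\Pi_0\times\Pi_\infty$. The expression $\Om(\la)\partial_\la$ does not depend on the choice of the parameter.

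We recall the structure equations. The metric $g$ is para-quaternionic K\"ahler, which for $n=1$ means ASD and Einstein, if and only if there are a constant $\La$ and a 1-form $A(\la)$ on $M$, quadratic in $\la$, such that
\begin{equation}\label{structure}
d\Om=A'\wedge\Om-A\wedge\Om',\qquad dA+A\wedge A'=\La\Om .
\end{equation}
Here $d$ is taken at fixed $\la$ and the prime is $\partial_\la$. The kernel of $\theta=d\la-A$ is the Levi-Civita connection on the bundle of $\alpha$-planes. For $n=1$ the first equation defines $A$, and the second says that the self-dual Weyl tensor and the trace-free Ricci tensor vanish \cite{AHS}. For $n\ge2$ the first equation says that the Levi-Civita connection preserves the $\alpha$-planes. To see this, choose $\la$ so that $A$ vanishes at a given point. The forms $\Om_i$ are then closed at that point, and so parallel there by the pointwise argument of \cite[Lemma~6.8]{Hit}. The second equation is the usual formula for the curvature of $H$, see \cite[Chapter~14]{Bes} and \cite{AC}. The same statements hold for holomorphic metrics.

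If $\La\ne0$, the first equation in \eqref{structure} follows by differentiating the second. If $\La=0$, the connection is flat, and $\la$ can be chosen so that $A=0$. The constant $\La$ is a universal multiple of the scalar curvature. For $n=1$ we fix the multiple with one example. Take $z=z_0+\la z_1$, $\tilde z=\tilde z_0+\la\tilde z_1$ and $N=1+\frac\La2(z_1\tilde z_0-z_0\tilde z_1)$. Then $\Om=dz\wedge d\tilde z/N^2$ and $A=\La(z\,d\tilde z-\tilde z\,dz)/(2N)$ solve \eqref{structure}, and $g=(dz_1d\tilde z_0-dz_0d\tilde z_1)/N^2$ has constant curvature $2\La$. Thus $\Ric=6\La g$.

\begin{lemma}\label{linalg}
A quadratic pencil of $2$-forms in dimension $4n$ has the form \eqref{pencil} if and only if $\rk\Om(\la)\le2n$ for all $\la$ and $\ker\Om_0\cap\ker\Om_2=0$.
\end{lemma}
\begin{proof}
The conditions are clearly necessary. If they hold, the two kernels are complementary and of dimension $2n$. On $\ker\Om_2\oplus\ker\Om_0$ the pencil has the matrix
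\[
\begin{pmatrix}S_0+\la B_1&\la B\\-\la B^T&\la B_2+\la^2S_2\end{pmatrix}
\]
with $S_0,S_2$ invertible. For small $\la$ the rank condition gives
\[
\la B_2+\la^2S_2+\la^2B^T(S_0+\la B_1)^{-1}B=0.
\]
The terms of orders $1,2,3$ show in turn that $B_2=0$, that $S_2=-B^TS_0^{-1}B$, so that $B$ is invertible, and that $B_1=0$. The matrix therefore equals $(1,\la C)^TS_0(1,\la C)$ with $C=S_0^{-1}B$. A symplectic basis for $S_0$ gives \eqref{pencil}.
\end{proof}

Write $d=d_1+d_2+d_3+d_4$ according to the four blocks of coordinates, and put
\[
\ell_1=\frac{\la(\la-1)}{s(s-1)},\qquad \ell_2=\frac{\la-1}{s-1},\qquad \ell_3=\frac\la s,\qquad \ell_4=0 .
\]
To a function $w$ we attach, in the notation \eqref{h}, the forms
\begin{equation}\label{Omega}
A_w=\sum_i\ell_i\,d_is,\qquad \Om_w=\sum_{i<j}(\ell_j-\ell_i)\,dx^i\wedge h_{ij}dx^j,
\end{equation}
where summation inside the blocks is understood.

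\begin{lemma}\label{curv}
We have $dA_w+A_w\wedge A_w'=\La\Om_w$, and if $\La=0$, then $\Om_w=d\sum_i\ell_id_iw$. The pencil $\Om_w$ has the form \eqref{pencil} if and only if \eqref{rank} holds.
\end{lemma}
\begin{proof}
For $ij=12,13,14,23,24,34$ the functions $s(s-1)(\ell_i-\ell_j)$ are
\begin{equation}\label{list}
(\la-1)(\la-s),\quad \la(\la-s),\quad \la(\la-1),\quad \la-s,\quad s(\la-1),\quad (s-1)\la .
\end{equation}
In each of the six cases, differentiation gives
\[
\partial_s(\ell_j-\ell_i)+\ell_i\ell_j'-\ell_j\ell_i'=-\kappa_{ij}(\ell_j-\ell_i).
\]
The component of $dA_w+A_w\wedge A_w'$ along a coordinate from block $i$ and a coordinate from block $j$ is
\[
(\ell_j-\ell_i)s_{ij}+\big(\partial_s(\ell_j-\ell_i)+\ell_i\ell_j'-\ell_j\ell_i'\big)s_is_j .
\]
This is zero for $i=j$ and equals $\La(\ell_j-\ell_i)h_{ij}$ otherwise. If $\La=0$, the $\ell_i$ are constant on $M$, and the second formula is immediate.

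Let $\la\ne0,1,s$. By \eqref{list}, in the coframe $dx^1$, $dx^2/\la$, $dx^3/(\la-1)$, $dx^4/(\la-s)$ the matrix of $\Om_w(\la)$ is a non-zero multiple of the first matrix in \eqref{rank}. By continuity, the first condition in \eqref{rank} thus says that $\rk\Om_w(\la)\le2n$ for all $\la$. We also get from \eqref{list}
\begin{equation}\label{values}
\begin{aligned}
\Om_w(\infty)&=-\frac{dx^1\wedge\phi_1}{s(s-1)},&\qquad \Om_w(0)&=\frac{dx^2\wedge\phi_2}{s-1},\\
\Om_w(1)&=-\frac{dx^3\wedge\phi_3}{s},&\qquad \Om_w(s)&=dx^4\wedge\phi_4 .
\end{aligned}
\end{equation}
The kernels of the first two forms meet trivially exactly when $dx^1,dx^2,\phi_1,\phi_2$ is a coframe. This is the second condition in \eqref{rank}. Now apply Lemma~\ref{linalg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(b) and of its quaternionic version]
If $w$ satisfies \eqref{rank}, then by Lemma~\ref{curv} the pencil $\Om_w$ defines a metric and $(A_w,\Om_w)$ solves \eqref{structure}. For the converse, let $(A,\Om)$ solve \eqref{structure}. By Lemma~\ref{curv} it is enough to find coordinates, a parameter $\la$ and a function $w$ for which $\Om=\Om_w$. Split $E_o^*=P\oplus Q$ into Lagrangian subspaces.

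Suppose that $\La\ne0$. We use the contact structure of the twistor space, as is done for Przanowski's equation in \cite{APV}. On $M\times\R$ we have $d\theta=-\La\Om-\theta\wedge A'$, so $\theta\wedge(d\theta)^n\ne0$ and $\theta\wedge(d\theta)^{n+1}=0$. Take four distinct points over $o$. By the Pfaff--Darboux theorem, near the $i$-th of them
\[
\theta=\mu\Big(dt-\sum_{k=1}^n\pi_k\,dz^k\Big),\qquad \mu\ne0,
\]
with independent functions $t,\pi_k,z^k$ vanishing at that point. They are first integrals of $\ker\theta\cap\ker\Om$. This distribution is therefore involutive, and it is $\DD$. A linear symplectic change of $(z,\pi)$ alters $\sum\pi_kdz^k$ by the differential of a quadratic form, which can be absorbed in $t$. So we may assume that, on $\ker\theta\cong T_oM$, the $dz^k$ span any prescribed Lagrangian subspace of $E_o^*\otimes\chi_i$.

The hypersurface $t=0$ is tangent to $\ker\theta$ at the chosen point, and so it is the graph of an invariant section $\la_i$. Let $x^i$ be the pull-back of $z$ by this section. By the preceding paragraph we can achieve \eqref{choice}, and we get an adapted chart. Moreover, the pull-back of $\theta$ by $\la_i$ lies in the span $\langle dx^i\rangle$ of the components of $dx^i$.

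Now normalize the sections to be $\infty,0,1,s$. The last property says that the leading coefficient of $A$ lies in $\langle dx^1\rangle$ and that
\[
A(0)\in\langle dx^2\rangle,\qquad A(1)\in\langle dx^3\rangle,\qquad ds-A(s)\in\langle dx^4\rangle .
\]
By interpolation, $A=\ell_1\beta_1+\ell_2\beta_2+\ell_3\beta_3$ with $\beta_i\in\langle dx^i\rangle$. Then $A(s)=\beta_1+\beta_2+\beta_3$, and the last condition gives $\beta_i=d_is$. Thus $A=A_w$ for $w=(s-c)/\La$, and $\Om=\Om_w$ by \eqref{structure} and Lemma~\ref{curv}.

Suppose that $\La=0$; here we follow the approach of \cite{KSS,PS}. Take $A=0$ and the constant sections $\infty,0,1,c$. The forms $\Om(\la_i)$ are closed and of rank $2n$. Darboux's theorem gives functions $x^i$ satisfying \eqref{choice} such that $\Om(\la_i)$ has a primitive in $\langle dx^i\rangle$. Hence $\Om=d(\ell_1\beta_1+\ell_2\beta_2+\ell_3\beta_3)$ and $\Om(c)=-d\beta_4$ for some $\beta_i\in\langle dx^i\rangle$. It follows that $\beta_1+\dots+\beta_4=dw$ for some $w$. Then $\beta_i=d_iw$ and $\Om=\Om_w$.

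For a (pseudo-)quaternionic K\"ahler metric, complexify. Let $P$ be the complex span of an orthonormal quaternionic basis of $E_o^*$. Then $P$ and $Q=\mathbf j_EP$ are complementary and Lagrangian. Make the above choices for $i=1,3$ and take their images under $\tau$ for $i=2,4$. If $\La=0$, first choose $\la$ so that $A=0$ and $\tau$ acts by $\la\mapsto c/\bar\la$. As in Section~\ref{sec:half}, $s$ is negative on $M$ and $\tau$ acts by $\la\mapsto s/\bar\la$. The metric is real exactly when $\Om\,\partial_\la$ is $\tau$-invariant, that is, when
\begin{equation}\label{reality}
\Om(s/\bar\la)=-s\bar\la^{-2}\,\overline{\Om(\la)} .
\end{equation}
On the other hand, for real $s$ the list \eqref{list} gives $\Om_{\bar w}(s/\bar\la)=-s\bar\la^{-2}\overline{\Om_w(\la)}$. If $\La\ne0$, then $w=(s-c)/\La$ is real. If $\La=0$, then $\Om_{\bar w}=\Om_w$ by \eqref{reality}, and we replace $w$ by its real part. Conversely, the same identity gives \eqref{reality} for any real analytic solution $w$ of type (R). The metric is then real, and the structure is quaternionic because $s<0$.
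\end{proof}

\begin{proof}[Proof of Theorem~\ref{einstein}]
Take $n=1$. The Pfaffian of the first matrix in \eqref{rank} is the left-hand side of \eqref{lghe}, and the determinant in \eqref{rank} is $\Delta$. The chart constructed above is adapted, and $T\FF_1=\ker(dx^1,\phi_1)$ by \eqref{values}, so $h_{12}\ne0$ in it.

For any solution of \eqref{lghe} with $h_{12}\Delta\ne0$ we claim that
\begin{equation}\label{factor}
\Om_w(\la)=\frac{(\la\hat\eta_4-\hat\xi_4)\wedge(\la\hat\eta_3-s\hat\xi_3)}{s(s-1)h_{12}\Delta}.
\end{equation}
Indeed, the definitions give
\[
\hat\eta_4\wedge\hat\eta_3=-h_{12}\Delta\,dx^1\wedge\phi_1,\qquad \hat\xi_4\wedge\hat\xi_3=h_{12}\Delta\,dx^2\wedge\phi_2,\qquad \hat\eta_4-\hat\xi_4=\Delta\,dx^3,
\]
and \eqref{lghe} gives $\hat\eta_3-s\hat\xi_3\equiv(1-s)h_{12}\phi_3$ modulo $dx^3$. By \eqref{values}, the two sides of \eqref{factor} agree at $\la=\infty,0,1$, and hence everywhere. Comparing \eqref{factor} with \eqref{pencil}, we obtain \eqref{emetric}.

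In case (R) the numerator of \eqref{emetric} is $|\hat\xi_4|^2-s|\hat\xi_3|^2$, so $g$ is definite. On a solution, $h_{12}$ times the symbol of \eqref{lghe} equals
\[
s\,|h_{12}\zeta_3-h_{13}\zeta_2|^2-|h_{12}\zeta_4-h_{14}\zeta_2|^2 .
\]
So the equation is elliptic and its smooth solutions are analytic \cite{Mor}. Definite Einstein metrics are analytic too \cite[Chapter~5]{Bes}. Thus the quaternionic version of Theorem~\ref{higher}(b) applies in both directions.

Finally, for any solution $w$, the pull-back of $d\la-A_w$ by the $i$-th of the sections $\infty,0,1,s$ is a multiple of $dx^i$. By \eqref{values} it vanishes on the corresponding $\alpha$-plane. Hence the four sections are invariant, and the chart is adapted because $h_{12}\ne0$. Lemmas~\ref{normal} and \ref{comm} produce a solution of \eqref{system}. For it $du\in\spn\{dx^1,\phi_1\}$ and $dv\in\spn\{dx^2,\phi_2\}$, which is \eqref{ratios}.
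\end{proof}

\begin{remark}
The operators \eqref{lax4} depend on $u,v$ only through the ratios \eqref{ratios}. Substituting these gives a Lax pair for \eqref{lghe} in terms of $w$ alone.
\end{remark}

\section{Number of components}\label{sec:min}
Analytic ASD structures depend on six functions of three variables \cite{DFK}, and so do the Cauchy data of \eqref{system}. We close by turning this count into a minimality statement, which concerns dimension four only.

By an \emph{$r$-component model} we mean a system $\varphi_{tt}=G$ for an $\R^r$-valued function $\varphi$ of four variables, together with a formula for a metric. Here $t$ is one of the variables, $G$ is a smooth function of the variables and of the other derivatives of $\varphi$ of order at most two, and the coefficients of the metric are smooth functions of a finite jet of $\varphi$. After a linear change of coordinates, \eqref{metric} and \eqref{system} form a three-component model wherever $dt$ is not null.

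\begin{proposition}\label{min}
Let finitely many models with $r\le2$ be given. Then in each of the two signatures there is an analytic ASD metric, no open part of which is conformally equivalent to a metric produced by these models.
\end{proposition}
\begin{proof}
Fix an analytic solution of \eqref{system} near $0$ of the required type, for instance with $u,v$ linear and $s$ constant, and a linear coordinate $t$ with $dt$ not null. The $k$-jet of a solution at a point is determined by the derivatives containing $t$ at most once. There are
\[
N_k=3\binom{k+3}{3}+3\binom{k+2}{3}=k^3+O(k^2)
\]
of them, counted over $\R$. Perturb the Cauchy data on $t=0$ by polynomials with these $N_k$ coefficients $\varepsilon$. The Cauchy--Kovalevskaya theorem gives an analytic family of solutions. For small $x$ and $\varepsilon$, the map
\[
\iota(x,\varepsilon)=j^k_x(u_\varepsilon,v_\varepsilon,s_\varepsilon)
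\]
is an embedding into the space of $k$-jets.

Let $B_k$ be the set of jets $j_x^k(u,v,s)$ of those non-degenerate solutions whose conformal structure near $x$ is produced by one of the models. We bound its Hausdorff dimension by working in the coordinates of the model. There, the $k$-jet of the metric at a point is a smooth function of the point and of the derivatives of $\varphi$ of order at most $k+O(1)$ containing $t$ at most once. These are at most $\frac23k^3+O(k^2)$ parameters.

Choose a null frame that depends smoothly on the coefficients of the metric and in which the four invariant sections $\la_i$ are finite. In case (R) the frame is complex. Each $\la_i$, and each of the six functions $\psi\in\{x^1,\dots,x^4,u,v\}$ with the appropriate $i$, satisfies a pair of equations
\[
X_a(\la_i)\la_i=f_a(\la_i),\qquad X_a(\la_i)\psi=0,
\]
with $f_a$ given by Lemma~\ref{cubic}. Each pair can be solved for the derivatives in two of the four coordinate directions. Use induction on the order of a derivative, and then on the number of differentiations in these two directions. It shows that the $k$-jets of the ten functions are smooth functions of the $k$-jet of the metric and of their own derivatives in the remaining two directions. This adds $O(k^2)$ parameters. Since $s$ is the cross-ratio of the $\la_i$, these jets determine $x$ and $j_x^k(u,v,s)$ smoothly.

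Countably many choices of frames and directions cover all cases. So the Hausdorff dimension of $B_k$ is at most $\frac23k^3+O(k^2)$, which is less than $N_k$ for large $k$. For such $k$ the projection of $\iota^{-1}(B_k)$ to the space of parameters $\varepsilon$ has measure zero. Any small $\varepsilon$ outside this projection gives the required metric.
\end{proof}

\end{document}
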